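\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmi}{Theorem I}
\newtheorem*{thmii}{Theorem II}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem*{remno}{Remarks}
\def\PP{\mathbb P}
\def\co{\mathcal O}
\def\cl{\mathcal L}
\def\ck{\mathcal K}
\def\eps{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\Pic}{Pic}

\title{ON SCROLLS OF SMALL CODIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 14M07, 14H60; Secondary: 14J40, 14N25.}

\begin{document}

\begin{abstract}
We classify the smooth $r$-dimensional scrolls over curves in $\PP^{2r}$, for every $r\geq2$. They are the rational normal scrolls of degrees $r$ and $r+1$ and the elliptic scrolls of degree $2r+1$. This proves the Ionescu--Toma conjecture. Equivalently, a very ample vector bundle of rank $r\geq 2$ on a curve of genus at least two has at least $2r+2$ independent sections. The proof reads the double point formula as the vanishing of the degree of a semistable bundle, which forces a certain family of curves to be projectively constant. We also complete the proof of Fujita's conjecture on the numerical invariants of scrolls over surfaces in $\PP^{2r-1}$, previously checked by computer for $r\leq1100$.
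\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a smooth complex scroll of dimension $r\geq2$ and degree $d$ over a curve $C$ of genus $g$. A general projection always embeds $X$ in $\PP^{2r+1}$. We show that one can rarely go further:
\begin{equation*}
\text{\it If $n\leq 2r$, then $g\leq1$.}\tag{$*$}
\end{equation*}
All three bounds are sharp. Every genus occurs in $\PP^{2r+1}$, there are elliptic scrolls in $\PP^{2r}$, and plane curves violate $(*)$ when $r=1$.

Statement $(*)$ is the conjecture on scrolls of small codimension of Ionescu and Toma \cite{IT2}. For $n\leq 2r-1$, Lanteri and Turrini \cite{LT} showed that $X$ is the Segre variety $\PP^1\times\PP^{r-1}$. For $n=2r$, the conjecture was proved by Lanteri \cite{La} and Aure \cite{Au} if $r=2$, and by Toma \cite{To} if $r=3$. Further special cases were obtained in \cite{IT2} from the inequality $h^0(\det E)\geq h^0(E)+r-2$, proved there for very ample bundles $E$ of rank $r$ on curves of genus at least two. To our knowledge, the general case has remained open.

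For a scroll in $\PP^{2r}$, the double point formula reads
\begin{equation*}
(d-r)(d-r-1)=r(r+1)g.\tag{D}
\end{equation*}
This equation has infinitely many solutions for each $r$. Even for $g=2$ it has solutions with $r$ arbitrarily large, such as $(r,d)=(2,6),(14,35),\dots$ We do not treat the solutions separately. Instead, we deduce $(*)$ from the following rigidity property. Two fibres of $X$, over $p,q\in C$, span a hyperplane. Fixing $p$ and moving $q$, we get a curve $Y_p$ in the $\PP^r$ of hyperplanes through the first fibre.
\begin{equation*}
\text{\it If $g\geq1$, all the curves $Y_p$ are projectively equivalent.}\tag{$**$}
\end{equation*}

To prove $(**)$, we first show that the bundle defining $X$ is stable and that its kernel bundle is semistable. The Chow forms of the curves $Y_p$ then form a section of a semistable bundle, and (D) says exactly that this bundle has degree zero. Two ingredients have antecedents elsewhere. Fulger and Murayama \cite{FM} used semistable kernel bundles to produce nef classes on $C\times C$. The use of invariant theory to bound the degree of a family of subvarieties goes back to Cornalba--Harris \cite{CH} and, for Chow forms, to Bost \cite{Bo}.

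By Barth's theorem, a scroll of dimension $r\geq3$ over a surface $S$ needs $n\geq2r-1$. The extremal case was classified by Ottaviani \cite{Ot} for $r=3$, and by Ionescu and Toma \cite{IT1} when $S$ is not of general type. For $S$ of general type, Fujita \cite{Fu} conjectured a complete list of the numerical possibilities and checked it for $r\leq1100$. Our second result proves his conjecture, by an elementary argument which rules out any further solution with $r>1100$.

The results are stated in the next section. Their proofs, in Sections~\ref{S4} and~\ref{S5}, are independent of each other.

\section{Statement of the main results}

\begin{thmi}
Let $X=\PP(E)\subset\PP^{2r}$ be a smooth scroll of dimension $r\geq2$ and degree $d$ over a curve $C$. Then $X$ is one of the following:

{\rm (i)} $C\simeq\PP^1$, $d=r$, and $X$ is the Segre variety $\PP^1\times\PP^{r-1}$, lying in a hyperplane;

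{\rm (ii)} $C\simeq\PP^1$, $d=r+1$, $E\simeq\co(1)^{\oplus(r-1)}\oplus\co(2)$, and $X$ is linearly normal;

{\rm (iii)} $C$ is elliptic, $d=2r+1$, $E$ is stable, and $X$ is linearly normal.

\noindent Each case occurs for every $r$, and in {\rm (iii)} every stable bundle of rank $r$ and degree $2r+1$ occurs.
\end{thmi}

The numerical conditions satisfied by a scroll over a surface of general type in $\PP^{2r-1}$ are recalled in Section~\ref{S3}. A pair $(r,d)$ satisfying them is called \emph{admissible}.

\begin{thmii}
Every admissible pair $(r,d)$ is of one of the following types:

{\rm (i)} $r\equiv0,2,6,12$ or $16\pmod{18}$ and $d=r^2(r^2+5)/6$;

{\rm (ii)} $(r,d)=(10,595)$;

{\rm (iii)} $(r,d)=(11,231)$.

\noindent Moreover, no scroll realizes a pair of type {\rm (i)} with $r$ divisible by $4$.
\end{thmii}

\begin{remno}
(i) By Theorem I, a very ample bundle $E$ of rank $r\geq2$ on a curve of genus $g\geq2$ satisfies $h^0(E)\geq2r+2$.

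(ii) Let $X\subset\PP^n$ be a manifold of dimension $r\geq2$, with hyperplane class $H$. The adjoint system $|K_X+(r-1)H|$ is base point free unless $X$ is a linear space, a quadric, a Veronese surface or a scroll over a curve \cite[Chapter 9]{BS}. Hence, for $n=2r$, it is base point free whenever $d>2r+1$. Case (iii) of Theorem I shows that this bound is optimal.

(iii) In the range $r\leq1100$, the list in Theorem II relies on Fujita's computation. We do not decide whether the remaining pairs are realized by scrolls. Theorem I uses no computer calculation.
\end{remno}

\section{Conventions and prerequisites}\label{S3}

We work over $\mathbb C$, and $\PP(E)$ denotes the space of one-dimensional quotients. A \emph{scroll} in $\PP(V)$ is given by a vector bundle $E$ on a connected projective manifold and a surjection $V\otimes\co\to E$ such that $\PP(E)\to\PP(V)$ is an embedding. We allow the scroll to be degenerate.

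The slope of a bundle $F$ on a curve is written $\mu(F)$. The following facts are standard; see \cite[Section 6.4]{Laz}.

\begin{thma}
On smooth complex projective curves, semistability is preserved by duals, tensor products, symmetric powers and pull-back under finite morphisms.
\end{thma}

On $C\times C$ we write $F_1,F_2$ for the pull-backs of $F$ under the two projections. We let $f_1,f_2$ be the classes of the fibres of these projections, and $\delta$ the class of the diagonal $\Delta$. Then $f_i^2=0$, $f_1f_2=f_i\delta=1$ and $\delta^2=2-2g$, so
\begin{equation}\label{square}
(xf_1+yf_2-\delta)^2=2\big((x-1)(y-1)-g\big).
\end{equation}

Now let $X=\PP(E)\subset\PP^{2r-1}$ be a scroll of dimension $r\geq4$ and degree $d$ over a surface $S$. Put $Q=r^2$, $m=c_1(E)^2$ and $\sigma=K_S^2-c_2(S)$, and write
$$\frac{6(d-Q)}{r(Q-1)}=\frac\alpha\beta$$
in lowest terms, with $\beta>0$. By \cite{IT1} and \cite[(2.1), (2.2)]{Fu}, we have $\beta K_S=\alpha c_1(E)$ in $H^2(S,\mathbb Q)$, and
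\begin{gather}
m\big(2(Q+2)d-Q(Q+5)\big)=2d(2d-Q-2)(Q-1),\label{F1}\\
(Q-1)\sigma=-6\big(2d+m+r\alpha m/\beta\big).\label{F2}
\end{gather}
Equation \eqref{F1} is the relation in \cite[(2.2)]{Fu}, rewritten using $c_2(E)=m-d$. The surface $S$ is of general type exactly when $d>Q$.

A pair of integers $(r,d)$ with $r\geq4$ and $d>Q$ is \emph{admissible} if the numbers $m,\sigma$ defined by \eqref{F1} and \eqref{F2} satisfy two conditions:
\begin{itemize}
\item $m$ is an integer greater than $d$ and divisible by $\beta^2$;
\item $\chi:=(2\alpha^2m/\beta^2-\sigma)/12$ is an integer.
\end{itemize}
These are the conditions of \cite[(2.2)--(2.5)]{Fu}. For an actual scroll, $\alpha^2m/\beta^2=K_S^2$ and $\chi=\chi(\co_S)$.

\begin{thmb}[{Fujita, \cite[(2.6), (2.7)]{Fu}}]
Every admissible pair with $r\leq1100$ appears in the list of Theorem {\rm II}.
\end{thmb}

\section{Proof of Theorem I}\label{S4}

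Throughout this section $\dim V=2r+1$, and $V\otimes\co_C\to E$ defines a scroll as in Theorem I. The kernel $M$ of this map has rank $r+1$ and degree $-d$.

\begin{lem}\label{sep}
For every effective divisor $Z$ of degree two on $C$, the map $V\to H^0(E|_Z)$ is surjective.
\end{lem}

\begin{proof}
If $Z$ is reduced, this says that two distinct fibres of $X$ are disjoint. Let $Z=2p$. Trivialize $E$ near $p$ and choose a local coordinate $x$ centred at $p$. If the map is not surjective, there are linear forms $\lambda_0,\lambda_1$, not both zero, with $\lambda_0(v'(0))+\lambda_1(v(0))=0$ for all $v\in V$. Since $V$ generates $E$, we have $\lambda_0\neq0$. The arc $x\mapsto(x,[\lambda_0+x\lambda_1])$ in $\PP(E)$ then has a non-zero tangent vector at $x=0$ whose image in $\PP(V)$ is zero. This is impossible for an embedding.
\end{proof}

Let $F$ be a quotient bundle of $E$, and let $M_F$ be the kernel of $V\otimes\co_C\to F$. On $C\times C$, the composite $(M_F)_1\to V\otimes\co\to F_2$ vanishes along $\Delta$. It therefore induces a map
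$$s_F:(M_F)_1\longrightarrow F_2(-\Delta).$$
At the point $(p,q)$, this is the natural map from $\ker(V\to F|_p)$ to $\ker(H^0(F|_{p+q})\to F|_p)$. By Lemma~\ref{sep}, $s_F$ is surjective.

The next lemma is the double point formula for the subscroll $\PP(F)$.

\begin{lem}\label{dp}
If $F$ has rank $k\geq1$ and degree $e$, then $e\geq k$ and
$$(e-k)(e-k-1)\geq k(k+1)g.$$
For $F=E$ equality holds, so {\rm (D)} is valid.
\end{lem}

\begin{proof}
The kernel $\ck$ of $s_F$ is a subbundle of $V\otimes\co$ of rank $2r+1-2k$. Thus $\ck^*$ is globally generated. We have
$$c_1(\ck^*)=e(f_1+f_2)-k\delta,\qquad \mathrm{ch}_2(\ck)=-\mathrm{ch}_2(F_2(-\Delta))=e+k(g-1).$$
It follows that $c_1(\ck^*)f_1=e-k$ and
$$c_2(\ck^*)=\tfrac12c_1(\ck)^2-\mathrm{ch}_2(\ck)=(e-k)(e-k-1)-k(k+1)g.$$
Both numbers are non-negative. If $k=r$, then $\ck$ is a line bundle and the second one vanishes.
\end{proof}

For $F=E$ we obtain the exact sequence
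\begin{equation}\label{basic}
0\longrightarrow\cl^{-1}\longrightarrow M_1\longrightarrow E_2(-\Delta)\longrightarrow0,
\end{equation}
where $\cl=\det E_1\otimes\det E_2\otimes\co(-r\Delta)$. Put
$$a=\mu(E)=\frac dr,\qquad b=-\mu(M)=\frac d{r+1}.$$
Then (D) becomes
\begin{equation}\label{ab}
(a-1)(b-1)=g.
\end{equation}
If $g\geq1$, Lemma~\ref{dp} gives $d>r+1$, so $a>b>1$.

\begin{prop}\label{stable}
If $g\geq1$, then $E$ is stable.
\end{prop}

\begin{proof}
The function $\psi(u)=(u^2-g)/(u+g)$ is strictly increasing for $u\geq0$. Lemma~\ref{dp} says that a quotient $F$ of rank $k$ satisfies $\mu(F)\geq1$ and $\psi(\mu(F)-1)\geq1/k$, while $\psi(\mu(E)-1)=1/r$. Hence $\mu(F)>\mu(E)$ whenever $k<r$.
\end{proof}

\begin{lem}\label{nef}
Let $A,B$ be semistable bundles on $C$. Let $s$ be a non-zero section of $A_1\otimes B_2(-\Delta)$, and let $\Gamma\geq0$ be the divisorial part of its zero scheme. Then the class $\mu(A)f_1+\mu(B)f_2-\delta-\Gamma$ is nef.
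\end{lem}

\begin{proof}
The section $s$ induces a section of $A_1\otimes B_2(-\Delta-\Gamma)$ with finitely many zeros. Pull this bundle back to the normalization of any irreducible curve in $C\times C$. The result is semistable by Theorem A and has a non-zero section, so its slope is non-negative. This slope is the degree of the given class on the curve.
\end{proof}

\begin{prop}\label{kernel}
If $g\geq1$, then $M$ is semistable.
\end{prop}

\begin{proof}
Suppose not, and let $N\subset M$ be the maximal destabilizing subbundle. It is semistable, of slope $-b'$, where $b'=b-\eps$ and $\eps>0$. By \eqref{square} and \eqref{ab}, the class $\xi=b'f_1+af_2-\delta$ satisfies
$$\xi^2=-2\eps(a-1)<0.$$
Restricting the surjection in \eqref{basic} to $N_1$ gives a section $s$ of $N_1^*\otimes E_2(-\Delta)$. It vanishes precisely at the points where the fibre of $N_1$ is contained in that of $\cl^{-1}$. If $N$ had rank at least two, $s$ would have no zeros. Then $\xi$ would be nef by Proposition~\ref{stable} and Lemma~\ref{nef}, which is false. So $N$ is a line bundle.

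The section $s$ is not identically zero, because $N_1f_1=0$ whereas $\cl f_1=d-r>0$. Let $\Gamma$ be the divisorial part of its zero scheme, and put $w=f_1\Gamma$. On each component of $\Gamma$ the line subbundles $N_1$ and $\cl^{-1}$ of $M_1$ coincide. Hence $\cl\,\Gamma=b'w$. Since $\cl\equiv r\xi+(d-rb')f_1$, we get
$$r\,\xi\Gamma=\big((r+1)b'-d\big)w=-(r+1)\eps w.$$
By Lemma~\ref{nef}, $\xi-\Gamma$ is nef. Therefore
\begin{align*}
0&\leq(\xi-\Gamma)f_1=a-1-w,\\
0&\leq(\xi-\Gamma)^2+(\xi-\Gamma)\Gamma=(\xi-\Gamma)\xi=-2\eps(a-1)+\frac{r+1}r\,\eps w.
\end{align*}
Together these give $2(a-1)\leq\frac{r+1}r(a-1)$, contradicting $r\geq2$.
\end{proof}

The next statement holds for any semistable bundle $M$ on $C$.

\begin{lem}\label{orbit}
Let $t\geq1$, and let $B$ be a line bundle such that $W=S^tM\otimes S^tM\otimes B$ has degree zero. Let $\rho$ be a nowhere vanishing section of $W$. For any $p,p'\in C$ there is an isomorphism of fibres $M_p\simeq M_{p'}$ carrying the line in $S^tM_p\otimes S^tM_p$ determined by $\rho(p)$ to the line determined by $\rho(p')$.
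\end{lem}

\begin{proof}
Fix a vector space $U$ whose dimension is the rank of $M$, and put $R=S^tU\otimes S^tU$. For each $p$, the value $\rho(p)$ determines a $GL(U)$-orbit $O_p$ in the projective space of lines of $R$. We must show that this orbit does not depend on $p$.

Fix $p$ and $\ell\geq1$. Let $I\subset S^\ell R^*$ be the space of forms of degree $\ell$ vanishing on $O_p$. It is a subrepresentation, hence a direct summand. The bundle associated with $I$ and $M$, twisted by $B^{-\ell}$, is thus a direct summand $\mathcal I$ of $S^\ell W^*$. By Theorem A, $S^\ell W^*$ is semistable of degree zero, and so is $\mathcal I$ if it is non-zero.

Evaluation on $\rho$ defines a map $\mathcal I\to\co_C$ which vanishes at $p$. This map factors through $\co_C(-p)$, so it is zero by semistability. As $\ell$ is arbitrary, $O_{p'}\subset\overline{O_p}$ for every $p'$. By symmetry the two orbits have the same closure. Orbits are open in their closures, so $O_p=O_{p'}$.
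\end{proof}

We now restrict \eqref{basic} to $\{p\}\times C$:
$$0\longrightarrow(\det E)^{-1}(rp)\longrightarrow M_p\otimes\co_C\longrightarrow E(-p)\longrightarrow0.$$
This defines a morphism $\kappa_p$ from $C$ to the space $\PP(M_p^*)\simeq\PP^r$ of lines in $M_p$. By the Euler sequence,
\begin{equation}\label{euler}
\kappa_p^*\big(T_{\PP^r}(-1)\big)\simeq E(-p),\qquad \deg\kappa_p^*\co(1)=d-r.
\end{equation}
If $g\geq1$, then $d>r$, so the image $Y_p$ of $\kappa_p$ is a curve. It is the curve described in the introduction.

\begin{prop}\label{const}
If $g\geq1$, the curves $Y_p\subset\PP(M_p^*)$, $p\in C$, are all projectively equivalent.
\end{prop}

\begin{proof}
Put $t=d-r$ and $\Pi=\PP(M)\times_C\PP(M)$. The fibre of $\Pi$ over $p$ parametrizes pairs $(H,H')$ of hyperplanes of $\PP(M_p^*)$. Let $h,h'$ be the two tautological classes on $\Pi$, and let $\phi$ be the class of a fibre.

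Pull back \eqref{basic} by $\Pi\times C\to C\times C$. Composing $\cl^{-1}\to M_1$ with the two tautological quotients gives a section of $\cl(h)\oplus\cl(h')$. Its zero scheme is
$$\Sigma=\{(p,H,H',q):\kappa_p(q)\in H\cap H'\}.$$
This is a $\PP^{r-1}\times\PP^{r-1}$-bundle over $C\times C$, so it is irreducible of codimension two, with class $(\cl+h)(\cl+h')$. Its push-forward to $\Pi$ is an effective divisor $D$, with
$$D\equiv t(h+h')+(\cl^2)\phi.$$
Since $t>0$, the divisor $D$ is non-zero, and its support is the image of $\Sigma$. Over $p$ this support is
$$D_p=\{(H,H'):H\cap H'\cap Y_p\neq\emptyset\},$$
a proper subset of the fibre. Thus $D$ is defined by a nowhere vanishing section $\rho$ of $W=S^tM\otimes S^tM\otimes B$, where $B$ is a line bundle on $C$ of degree $\cl^2$.

Put $\xi_0=bf_1+af_2-\delta$. Then $\cl\equiv r\xi_0+bf_1$, and $\xi_0^2=0$ by \eqref{square} and \eqref{ab}. Hence
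$$\cl^2=2rb(a-1)=2tb,\qquad \mu(W)=-2tb+\cl^2=0.$$
By Proposition~\ref{kernel} and Lemma~\ref{orbit}, for any $p,p'$ some isomorphism $M_p\simeq M_{p'}$ carries $D_p$ to $D_{p'}$. Finally, $D_p$ determines $Y_p$: a point lies on $Y_p$ if and only if every pair of hyperplanes through it belongs to $D_p$.
\end{proof}

\begin{proof}[Proof of Theorem I]
Suppose first that $g\geq1$. By Proposition~\ref{const}, we may identify all the curves $Y_p$ with one curve in $\PP^r$. Let $Y$ be its normalization, and let $\mathcal T$ be the pull-back of $T_{\PP^r}(-1)$ to $Y$. By \eqref{euler}, for each $p\in C$ there is a non-constant morphism $u_p:C\to Y$ with
\begin{equation}\label{up}
u_p^*\mathcal T\simeq E(-p),\qquad u_p^*\det\mathcal T\simeq(\det E)(-rp).
\end{equation}

If $Y\simeq\PP^1$, then $\mathcal T$ is a direct sum of line bundles, and so is $E$. As $r\geq2$, this contradicts Proposition~\ref{stable}.

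Since $g\geq1$, the line bundles $(\det E)(-rp)$ fall into infinitely many isomorphism classes. So there are infinitely many distinct maps $u_p$. By the theorem of de Franchis, $Y$ cannot have genus two or more. Hence $Y$ is elliptic.

There are only countably many homomorphisms from the Jacobian of $C$ to $Y$. We can therefore find $p_0\in C$ and infinitely many $p$ for which $u_p$ is the composite of $u_{p_0}$ with a translation. For these $p$, \eqref{up} shows that
$$\co_C(r(p_0-p))\in u_{p_0}^*\Pic^0(Y).$$
This is a closed condition on $p$, so it holds for all $p\in C$. The classes $\co_C(r(p_0-p))$ generate $\Pic^0(C)$. Thus $\Pic^0(C)=u_{p_0}^*\Pic^0(Y)$, and $g=1$. Now (D) gives $d=2r+1$. Since $E$ is stable, $h^0(E)=2r+1$.

If $g=0$, then (D) gives $d=r$ or $d=r+1$. As $E$ is ample, it is $\co(1)^{\oplus r}$ or $\co(1)^{\oplus(r-1)}\oplus\co(2)$, with $h^0(E)=2r$ or $2r+1$ respectively. In the first case $V\to H^0(E)$ is surjective by Lemma~\ref{sep}, and we get (i).

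A non-zero element in the kernel of $V\to H^0(E)$ would trivialize $\cl$ and force $d=r$. So $V\simeq H^0(E)$ in the other two cases, and we get (ii) and (iii).

The bundles in (i) and (ii) are very ample. On an elliptic curve, stable bundles of rank $r$ and degree $2r+1$ exist by \cite{At}. If $E$ is one of them and $Z$ is effective of degree two, then $E(-Z)$ is stable of degree one, so $H^1(E(-Z))=0$. Thus $H^0(E)\to H^0(E|_Z)$ is surjective. Every length two subscheme of $\PP(E)$ lies over such a $Z$, so $E$ is very ample.
\end{proof}

\section{Proof of Theorem II}\label{S5}

Let $(r,d)$ be admissible, and keep the notation $Q,m,\sigma,\alpha,\beta,\chi$ of Section~\ref{S3}. The letters introduced below are unrelated to those of Section~\ref{S4}. Put
\begin{gather*}
z=\frac{6(d-Q)}{Q-1}=\frac{r\alpha}\beta>0,\qquad \nu=2d-m,\qquad \eps=z+5-\nu,\\
J=\eps(Q+2)-3z-3,\qquad \Lambda=J\eps-9,\qquad \gamma=2\eps(z+3)-6.
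\end{gather*}

\begin{lem}\label{ident}
We have $\eps>0$, $J>0$, $\sigma=-2\nu(z+3)$, and
\begin{align}
Q\gamma&=2z(3z+12-2\eps),\label{i1}\\
z(J-9)&=3Q(1-\eps),\label{i2}\\
Q\Lambda&=(J-9)(J+3-2\eps),\label{i3}\\
\Lambda\big(J(Q+2)-18\big)&=(J-3)(J-9)(J+6),\label{i4}\\
\gamma\Lambda&=54-36\eps-30\eps^2+12\eps^3.\label{i5}
\end{align}
\end{lem}

\begin{proof}
Put $P=(Q+2)z+3Q$. Since $6d=6Q+(Q-1)z$, equation \eqref{F1} becomes $\nu P=6d(z+2)$. Then \eqref{F2} gives
$$(Q-1)\sigma=-6\big(2d(z+2)-(z+1)\nu\big)=-2\nu(Q-1)(z+3).$$
Substituting $\nu=z+5-\eps$ in $\nu P=6d(z+2)$ yields
$$\eps P=3(Q+z^2+4z).$$
This proves $\eps>0$ and \eqref{i1}. It can also be written as
\begin{equation}\label{J}
J(z+3)=3(Q-3+2\eps),
\end{equation}
so $J>0$. Subtracting $9z=3\eps(Q+2)-9-3J$ from \eqref{J} gives \eqref{i2}. Eliminating $z$ between the same two equations gives \eqref{i3}. Multiplying \eqref{i3} by $J$ and using $J\eps=\Lambda+9$ gives \eqref{i4}. Finally, \eqref{J} and the definition of $J$ give $\Lambda(z+3)=3J-18-15\eps+6\eps^2$, from which \eqref{i5} follows.
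\end{proof}

Write $\eps=j/k$ in lowest terms, with $j,k>0$, and put $L=(J-6)\eps$.

\begin{lem}\label{div}
The numbers $J$ and $L$ are integers, and $k$ divides each of $2\nu$, $J-6$ and $2(L-6)$.
\end{lem}

\begin{proof}
As $\nu$ is an integer, $k$ is also the denominator of $z$. Hence $k$ divides $Q-1$ and $\beta$, and $k^2$ divides $m$. As $\sigma=-2\nu(z+3)$ is an integer, $k$ divides $2\nu$. The definitions give
\begin{equation}\label{m}
J=\eps(Q-1)+12-3\nu,\qquad 3m=(Q-1)(\nu+1)+J-6.
\end{equation}
So $J$ is an integer, $k$ divides $J-6$, and $L$ is an integer.

Since $k^2$ divides both $m$ and $2\nu(Q-1)$, it divides $2(Q-1)+2(J-6)$. Multiplying by $\eps$, we see that $k$ divides
$$2\eps(Q-1)+2L=2(J-6)+6\nu+2(L-6).$$
The last assertion follows.
\end{proof}

\begin{prop}\label{bound}
If $J\neq3$, then $r<1100$.
\end{prop}

\begin{proof}
\emph{Case 1: $J=9$.} By \eqref{i2}, $\eps=1$. Then $z=(Q-10)/3$, $\nu=(Q+2)/3$, and $m=(Q+2)^2/9$ by \eqref{m}. Since $z^2m/Q=\alpha^2m/\beta^2$ is an integer, $Q$ divides $(Q-10)^2(Q+2)^2$. Hence $Q$ divides $400$.

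\smallskip
\emph{Case 2: $J\leq100$ and $J\neq3,9$.} By \eqref{i4}, $\Lambda\neq0$, so $|\Lambda|\geq1/k$. Lemma~\ref{div} gives $k\leq94$; for $J=6$, use $L=0$ to get $k\mid12$. Dividing \eqref{i4} by $J$, we find
$$|Q+2-18/J|\leq k\,|J-9|\,|J+3-18/J|\leq94\cdot91\cdot103.$$
Thus $Q<10^6$.

\smallskip
\emph{Case 3: $J>100$.} By \eqref{i2} and \eqref{i3},
$$0<\eps<1,\qquad \Lambda=L-9+6\eps>0,\qquad Q\Lambda<(J-3)^2.$$
From $L>94\eps$ and $L>9-6\eps$ we get $L\geq9$. If $L=9$, then $k\mid6$ and $J=6+9k/j\leq60$, a contradiction. So $L\geq10$. Then $k\leq2(L-6)$, and
$$J-3=3+Lk/j\leq(L-6)(2L+1).$$
If $L\leq67$, it follows that
$$Q<(2L+1)^2\,\frac{(L-6)^2}{L-9}<135^2\cdot65<1100^2.$$

Suppose $L\geq68$. Then $\Lambda>59$, so \eqref{i1} and \eqref{i5} give $0<\gamma<54/59$. By Lemma~\ref{div}, $\omega:=2\eps\nu$ is an integer divisible by $j$. Since
$$\gamma=\omega-6-2\eps(2-\eps),$$
we must have $\omega=7$ or $8$. As $z<\nu-4$, equation \eqref{i1} gives
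$$Q<\frac{6\nu^2}\gamma=\frac{3\omega^2}{2\eps^2\gamma}.$$

If $\omega=8$, then $\gamma=2(1-\eps)^2$. From $\gamma<1$ and $j\leq8$ we get $1/4<\eps\leq8/9$. Hence $Q<48(81/8)^2<5000$.

If $\omega=7$, then $\gamma=1-4\eps+2\eps^2$. From $\gamma<54/59$ we get $\eps>1/48$. From $\gamma>0$ and $j\in\{1,7\}$ we get $\eps\leq7/24$. On the interval $[1/48,7/24]$, the function $\eps^2\gamma$ is a product of positive affine functions, hence log-concave. It exceeds $1/4000$ at both ends, and therefore throughout. So $Q<294000$.
\end{proof}

\begin{proof}[Proof of Theorem II]
If $J\neq3$, we conclude by Proposition~\ref{bound} and Theorem B. If $J=3$, then $\Lambda=0$ by \eqref{i4}, so $\eps=3$, and $z=Q$ by \eqref{i2}. This gives $\alpha/\beta=r$ and
$$d=\frac{Q(Q+5)}6,\qquad m=\frac{Q^2+2Q-6}3,\qquad \chi=\frac{Q^3+5Q^2+9Q+18}{18}.$$
The last number is an integer exactly when $Q$ is even and $9$ divides $Q^2(Q+5)$. This means $r\equiv0,2,6,12$ or $16\pmod{18}$, so we are in case (i).

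Finally, let $X=\PP(E)\subset\PP^{2r-1}$ be a scroll over $S$ realizing a pair of type (i). By the Barth--Larsen theorem \cite{BL}, $X$ is simply connected, and hence so is $S$. Thus $H^2(S,\mathbb Z)$ is torsion free, and $K_S=r\,c_1(E)$ in this group. As $r$ is even, $S$ is spin. By Rokhlin's theorem \cite{Ro}, its signature
$$\tau=K_S^2-8\chi(\co_S)=-\frac{Q^3+14Q^2+54Q+72}9$$
is divisible by $16$. If $4\mid r$, then $16\mid Q$ and $9\tau\equiv8\pmod{16}$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957), 414--452.

\bibitem{Au} A. B. Aure, \emph{On surfaces in projective 4-space}, Thesis, University of Oslo, 1987.

\bibitem{BL} W. Barth and M. E. Larsen, \emph{On the homotopy groups of complex projective algebraic manifolds}, Math. Scand. 30 (1972), 88--94.

\bibitem{BS} M. C. Beltrametti and A. J. Sommese, \emph{The Adjunction Theory of Complex Projective Varieties}, de Gruyter, 1995.

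\bibitem{Bo} J.-B. Bost, \emph{Semi-stability and heights of cycles}, Invent. Math. 118 (1994), 223--253.

\bibitem{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) 21 (1988), 455--475.

\bibitem{Fu} T. Fujita, \emph{A note on scrolls of smallest embedded codimension}, 1995, arXiv:alg-geom/9507003.

\bibitem{FM} M. Fulger and T. Murayama, \emph{New constructions of nef classes on self-products of curves}, arXiv:2101.09827.

\bibitem{IT1} P. Ionescu and M. Toma, \emph{Boundedness for some special families of embedded manifolds}, Contemp. Math. 162 (1994), 215--225.

\bibitem{IT2} P. Ionescu and M. Toma, \emph{On very ample vector bundles on curves}, Internat. J. Math. 8 (1997), 633--643.

\bibitem{La} A. Lanteri, \emph{On the existence of scrolls in $\PP^4$}, Atti Accad. Naz. Lincei Rend. (8) 69 (1980), 223--227.

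\bibitem{LT} A. Lanteri and C. Turrini, \emph{Some formulas concerning nonsingular algebraic varieties embedded in some ambient variety}, Atti Accad. Sci. Torino 116 (1982), 463--474.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{Ot} G. Ottaviani, \emph{On 3-folds in $\PP^5$ which are scrolls}, Ann. Scuola Norm. Sup. Pisa (4) 19 (1992), 451--471.

\bibitem{Ro} V. A. Rokhlin, \emph{New results in the theory of four-dimensional manifolds}, Dokl. Akad. Nauk SSSR 84 (1952), 221--224.

\bibitem{To} M. Toma, \emph{Three-dimensional scrolls in $\PP^6$}, Arch. Math. 65 (1995), 444--448.

\end{thebibliography}

\end{document}
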